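\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSO}{\ensuremath{\mathrm{MSO}_1}\xspace}
\newcommand{\MSOii}{\ensuremath{\mathrm{MSO}_2}\xspace}
\newcommand{\MSOL}{\ensuremath{\mathrm{MSO}_1\text{-}L}\xspace}
\newcommand{\XP}{\ensuremath{\mathrm{XP}}\xspace}
\newcommand{\MCG}{\ensuremath{\mathrm{MC}(\MSOL,\mathcal G^L)}\xspace}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\blue}{\operatorname{blue}}

\title{\bfseries A Short Proof of the Lower Bound for \MSO Model-Checking}
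\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courcelle's theorem makes monadic second-order model-checking tractable on
graphs of bounded tree-width. Ganian, Hlin\v en\'y, Langer, Obdr\v z\'alek,
Rossmanith and Sikdar proved a converse for \MSO with a fixed set of vertex
labels: under the non-uniform Exponential-Time Hypothesis, the problem is not
in \XP on any subgraph-closed class whose tree-width is densely unbounded
poly-logarithmically. The known proofs extract a grid-like minor or a grid
minor of polynomial order, and then interpret a hard problem in it.

We give a short proof of the full theorem that takes only Menger's theorem
from graph theory. A depth-first search and an averaging argument place the
input graph directly in the host graph, as two families of disjoint paths.
One existential sentence with 34 labels then tests whether the input is
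3-colourable. The construction runs in deterministic polynomial time, which
also yields the quantitative form of the theorem and a version under the
uniform hypothesis.
\end{abstract}

\section{Introduction}

By Courcelle's theorem~\cite{Cou90}, a fixed sentence of monadic second-order
logic can be evaluated in linear time on graphs of bounded tree-width. This
holds for \MSOii, which quantifies over sets of vertices and of edges, and
hence for \MSO, which has no edge-set quantifiers. For classes closed under
subgraphs, the restriction on tree-width cannot be relaxed by much. The reason
is that a graph of large tree-width has room for an arbitrary small instance
of a hard problem. Existing proofs obtain this room from substantial theorems
on graph minors. We show that an elementary argument is enough.

The definitions used in this introduction are given in
Sections~\ref{sec:prelim} and~\ref{sec:ktc}.

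\subsection{Related prior work}

Makowsky and Mari\~no~\cite{MM03} proved a lower bound for classes of
unbounded tree-width that are closed under topological minors.
Kreutzer~\cite{Kre09} and Kreutzer and Tazari~\cite{KT10a,KT10b} treated \MSOii
on classes closed under colourings or under subgraphs. They assumed that the
class has efficiently constructible members whose tree-width exceeds any given
power of the logarithm of their size. Ganian et al.\ dropped constructibility
by passing to the non-uniform Exponential-Time Hypothesis (ETH), and replaced
edge-set quantifiers by vertex labels.

\begin{theorem}[Ganian et al.~{\cite[Theorem~4.1]{GHL14}}; proved here as
Theorem~\ref{thm:main}]\label{thm:intro}
Assume the non-uniform ETH, and let $L$ be a finite set of at least $47$
labels. If a subgraph-closed class $\cG$ has tree-width densely unbounded
poly-logarithmically, then \MSO model-checking on the $L$-labelled graphs over
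$\cG$ is not in \XP.
\end{theorem}

Their proof starts from the grid-like minors of Reed and Wood~\cite{RW12}.
The existence of these rests on the duality of tree-width and brambles, the
Kostochka--Thomason theorem and the Lov\'asz Local Lemma. The input graph is
then passed through two interpretations. The first, into $\{1,3\}$-regular
graphs, has to be invariant under subdivision. The second, into labelled
grid-like graphs, uses Hall's theorem and Cranston's bound for strong
edge-colourings~\cite{Cra06}.

Amarilli, Bourhis and Senellart~\cite[Theorem~5.5]{ABS16} later removed the
labels. They follow the same plan, but use the polynomial grid-minor theorem
of Chekuri and Chuzhoy~\cite{CC16}. The bounds in that theorem have since been
improved~\cite{CT21,Haj26}, but its proofs remain far longer than that of Reed
and Wood.

\subsection{New contribution}

We prove Theorem~\ref{thm:intro}, with $34$ labels in place of $47$, from
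Menger's theorem and the textbook reduction of \textsc{3-SAT} to
\textsc{3-Colourability}. The proof consists of three short lemmas.

\begin{enumerate}[(I)]
\item
Large tree-width forces many paths that are highly connected to one another
(Lemma~\ref{lem:linked}). Reed and Wood derive this from brambles. Under the
hypothesis of Theorem~\ref{thm:intro}, factors of $\log|V(G)|$ cost nothing,
so it suffices to cut a depth-first search path into pieces repeatedly.

\item
From these paths we obtain a \emph{weave} of any small graph: one path for
each vertex and one for each edge (Lemma~\ref{lem:weave}). We keep the division
into a sparse and a dense case from~\cite{RW12}. There the dense case gives
only a clique minor in an intersection graph, which must later be decoded.
Here both cases give a weave, one by greedy choice and the other by averaging.

\item
On a weave, 3-colourability is expressed by one explicit sentence
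(Lemma~\ref{lem:sentence}). No minors, subdivisions or general interpretations
are needed.
\end{enumerate}

The individual techniques are not new. The use of the search stack as a
separator appears, for example, in~\cite{BKS12}, and the bound on tree-width by
recursive separation in~\cite{BGHK95}. The averaging in (II) is the simplest
form of dependent random choice, which Alon, Krivelevich and
Sudakov~\cite{AKS03} used to find 1-subdivisions in dense graphs; see
also~\cite{FS11}. From~\cite{GHL14} we keep two ideas: the host structure is
supplied as advice, and edge sets are recorded in vertex labels by means of
induced matchings.

\paragraph*{Paper organization}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:ktc} proves the three
lemmas, and Section~\ref{sec:main} combines them. Section~\ref{sec:ext}, which
is not needed for the main theorem, gives the quantitative and uniform
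versions. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple, $|G|$ is the number of vertices of $G$, and
$\log$ has base two. Two paths \emph{meet} if they share a vertex, and are
\emph{disjoint} otherwise. A path \emph{joins} two subgraphs if it has one end
in each.

We need just one property of the tree-width $\tw(G)$. If every component of
$G-X$ has tree-width at most $t\ge0$, then
\begin{equation}\label{eq:tw}
\tw(G)\le |X|+t .
\end{equation}
Indeed, one may connect the tree-decompositions of the components and add $X$
to every bag.

\begin{theorem}[Menger; see {\cite[Theorem~3.3.1]{Die17}}]
Let $A$ and $B$ be subgraphs of $G$, and let $k\ge1$. Either $k$ disjoint paths
join $A$ and $B$, or some set of fewer than $k$ vertices meets every path
joining them.
\end{theorem}

\subsection{\MSO logic and model-checking}

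Let $L$ be a finite set of labels. An \emph{$L$-graph} is a graph in which each
vertex carries a subset of $L$. For a class $\cG$, we write $\cG^L$ for the
class of all $L$-graphs whose underlying graph is in $\cG$. Formulas of \MSOL
are built from the atoms $x=y$, $x\in X$, $\adj(x,y)$ and $R(x)$ for $R\in L$,
using Boolean connectives and quantifiers over vertices and vertex sets.

The problem \MCG asks whether a given $G\in\cG^L$ satisfies a given sentence
$\varphi$. It is in \XP if it can be solved in time $O(|G|^{f(|\varphi|)})$ for
some computable $f$. We use only that the time is then polynomial for each
fixed $\varphi$.

\subsection{Exponential-Time Hypothesis}

The \emph{ETH}~\cite{IPZ01} asserts that \textsc{3-SAT} with $s$ variables
cannot be solved in time $2^{o(s)}$. The \emph{non-uniform ETH} asserts this
even for algorithms that receive an advice string of length $2^{o(s)}$
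depending only on $s$.

We may assume that no clause is repeated, so that there are $O(s^3)$ clauses.
The standard reduction~\cite{GJS76} turns such a formula, in polynomial time,
into a graph with $O(s^3)$ vertices that is 3-colourable exactly when the
formula is satisfiable. After adding isolated vertices, the number of vertices
depends only on $s$. As $(s^3)^{1/4}=o(s)$, we have the following.

\begin{proposition}\label{prop:eth}
If \textsc{3-Colourability} of $n$-vertex graphs can be decided in time
$2^{O(n^{1/4})}$, with advice of length $2^{O(n^{1/4})}$ depending only on $n$,
then the non-uniform ETH fails.
\end{proposition}

\section{Key Technical Concepts}\label{sec:ktc}

\paragraph*{Proof outline}
We wish to decide whether an $n$-vertex graph $F$ is 3-colourable. The class
$\cG$ contains a graph $G$ of size $2^{O(n^{1/4})}$ whose tree-width is a large
power of $n$. In $G$ we represent the vertices of $F$ by disjoint red paths and
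the edges of $F$ by disjoint blue paths. A red path stores the colour of its
vertex, and a blue path carries a colour from one end of its edge to the other
for comparison. Red and blue paths may cross freely, because the sentence uses
separate set variables for the two families.

\subsection{Unbounding tree-width}

\begin{definition}[\cite{GHL14}]\label{def:dense}
A class $\cG$ has tree-width \emph{densely unbounded poly-logarithmically} if
for each $c>1$ there is a constant $a$ such that, for every positive integer
$w$, some $G\in\cG$ has $\tw(G)\ge w$ and $|G|\le a\cdot2^{w^{1/c}}$.
\end{definition}

In such graphs $\log|G|$ is negligible compared with $\tw(G)$. We can therefore
afford a factor $\log^2|G|$ in the following variant
of~\cite[Lemma~3.2]{RW12}.

\begin{lemma}\label{lem:linked}
Let $k\ge m\ge2$ be integers. If $\tw(G)>2mk\log^2|G|$, then $G$ contains $m$
disjoint paths, every two of which are joined by $k$ disjoint paths.
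\end{lemma}

\begin{proof}
Suppose that $G$ has no such paths. We show $\tw(G)\le2mk\log^2N$ by induction
on $N=|G|$. The case $N=1$ is trivial, so let $N\ge2$. Call a component
\emph{large} if it has more than $N/2$ vertices. It suffices to find a set $X$
of at most $2mk\log N$ vertices such that $G-X$ has no large component, since
then \eqref{eq:tw} and induction give
\[
\tw(G)\le 2mk\log N+2mk(\log N-1)^2\le 2mk\log^2N .
\]

Run a depth-first search in $G$, and stop as soon as $\lceil N/2\rceil$
vertices have been discovered. The vertices on the stack form a path $P$. Every
other vertex is either finished or undiscovered. There are at most $N/2$
vertices of each kind, and no edge runs between the two kinds. Hence $G-P$ has
no large component.

We build $X$ in rounds, starting from the empty set. As long as $G-X$ has a
large component $C$, put $Z=V(C)\cap V(P)$. This set is nonempty by the choice
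of $P$, and enlarging $X$ can only shrink $C$ and $Z$.
\begin{itemize}
\item
If $|Z|<m$, add $Z$ to $X$. No large component remains.
\item
Otherwise cut $P$ into $m$ disjoint subpaths, each containing at least
$\lfloor|Z|/m\rfloor\ge|Z|/(2m)$ vertices of $Z$. By our assumption and
Menger's theorem, two of them are separated in $G$ by fewer than $k$ vertices.
Add these vertices to $X$. The new large component, if there is one, misses one
of the two subpaths. So $Z$ loses at least a fraction $1/(2m)$ of its vertices.
\end{itemize}
If a large component is left after $r$ rounds, then
$1\le|Z|\le Ne^{-r/(2m)}$. Thus there are at most $2m\ln N+1\le2m\log N$
rounds, and each adds fewer than $k$ vertices to $X$.
\end{proof}

\subsection{Weaves}

\begin{definition}
A \emph{weave} of a graph $F$ in a graph $G$ consists of pairwise disjoint
\emph{red} paths $P_v$, $v\in V(F)$, and pairwise disjoint \emph{blue} paths
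$Q_e$, $e\in E(F)$, in $G$, such that $Q_{uv}$ meets $P_u$ and $P_v$ for every
edge $uv$ of $F$.
\end{definition}

A blue path may meet other red paths as well, and may share edges with them.
For example, the rows and columns of a large grid form a weave of $F$.

\begin{lemma}\label{lem:weave}
Let $m\ge2$, and let $F$ have at most $m$ vertices and at most $m$ edges. If
$\tw(G)>32m^6\log^2|G|$, then $G$ contains a weave of $F$.
\end{lemma}

\begin{proof}
Put $d=8m^4$ and $k=2md$, so that $2mk=32m^6$. Lemma~\ref{lem:linked} gives
disjoint paths $P_v$, $v\in V(F)$, and for each edge $e=uv$ a family $\cL_e$ of
$k$ disjoint paths joining $P_u$ and $P_v$. Call a path \emph{heavy for
$\cL_e$} if it meets at least $d$ members of $\cL_e$.

\smallskip\noindent
\emph{Sparse case: for all distinct edges $e,e'$, fewer than $d$ members of
$\cL_e$ are heavy for $\cL_{e'}$.}
Take the edges $e$ one at a time. Choose $Q_e\in\cL_e$ so that it is not heavy
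for any $\cL_{e'}$ with $e'\ne e$, and is disjoint from the paths $Q_{e'}$
chosen earlier. The first condition excludes fewer than $md$ members of
$\cL_e$. So does the second, because no earlier path is heavy for $\cL_e$. As
$k=2md$, a choice is always possible. The paths $P_v$ and $Q_e$ form a weave.

\smallskip\noindent
\emph{Dense case: some $\cL_e$ has $d$ members $W_1,\dots,W_d$ that are heavy
for some $\cL_{e'}$.}
We now take the red paths from $\cL_{e'}$ and the blue paths from
$W_1,\dots,W_d$. For each $i$, fix a set $\cA_i$ of $d$ members of $\cL_{e'}$
that meet $W_i$. Call a pair of distinct members of $\cL_{e'}$ \emph{poor} if it
lies in fewer than $m$ of the sets $\cA_1,\dots,\cA_d$. Counted with
multiplicity, these sets contain fewer than $mk^2/2$ poor pairs. So in some
$\cA_i$ the number of poor pairs is less than
\[
\frac{mk^2}{2d}=\frac{d^2}{4m}\le\frac1m\binom d2 .
\]
Let $v\mapsto P'_v$ be a uniformly random injection of $V(F)$ into this
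$\cA_i$. Each edge of $F$ is sent to a poor pair with probability less than
$1/m$, so some injection sends no edge to a poor pair. Then for every edge $uv$,
at least $m$ of the paths $W_j$ meet both $P'_u$ and $P'_v$. Since $F$ has at
most $m$ edges, we can greedily assign a different such path to each edge.
These paths and the paths $P'_v$ form a weave.
\end{proof}

\subsection{\MSO on weaves}

Let $L_0$ consist of the $34$ labels $R_1,\dots,R_{16}$, $B_1,\dots,B_{16}$,
$S$ and $D$. Define
\[
\red(x,y)\equiv\adj(x,y)\wedge\bigvee_{i=1}^{16}\big(R_i(x)\wedge R_i(y)\big),
\]
and define $\blue(x,y)$ in the same way from the labels $B_i$. Our sentence is
\begin{align*}
\varphi\;\equiv\;\exists\rho\,\exists\beta\;\forall x\,\forall y\;\Big[\;
 &\big(\red(x,y)\to\rho(x)=\rho(y)\big)\wedge
  \big(\blue(x,y)\to\beta(x)=\beta(y)\big)\\
 {}\wedge{}&\big(S(x)\to\rho(x)=\beta(x)\big)\wedge
  \big(D(x)\to\rho(x)\ne\beta(x)\big)\;\Big].
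\end{align*}
Here $\rho$ and $\beta$ range over maps from the vertex set to $\{1,2,3\}$. Each
abbreviates three set variables that partition the vertices, so $\varphi$ is an
\MSO sentence over $L_0$.

\begin{lemma}\label{lem:sentence}
Given $F$ and a weave of $F$ in $G$, one can compute in polynomial time an
$L_0$-labelled subgraph $H$ of $G$ such that $H\models\varphi$ if and only if
$F$ is 3-colourable.
\end{lemma}

\begin{proof}
Let $H$ be the union of the paths of the weave. Call an edge red or blue if it
lies on a path of that colour; it may be both. Each vertex is incident with at
most two red and two blue edges.

The ends of a red edge, together with their neighbours in $H$, are at most $8$
vertices. These are incident with at most $15$ other red edges. So we can
greedily number the red edges from $1$ to $16$ in such a way that two edges with
the same number neither share an end nor have ends adjacent in $H$. Give label
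$R_i$ to the ends of the red edges numbered $i$. Two adjacent vertices labelled
$R_i$ must then be the ends of a single red edge. Hence $\red(x,y)$ holds
exactly when $xy$ is red. Treat the blue edges in the same way, using the
labels~$B_i$.

Orient the edges of $F$ arbitrarily. For an edge $e$ from $u$ to $v$, choose
vertices $a_e\in V(Q_e)\cap V(P_u)$ and $b_e\in V(Q_e)\cap V(P_v)$. Label $a_e$
with $S$ and $b_e$ with $D$.

Suppose that $\rho$ and $\beta$ witness $H\models\varphi$. Then $\rho$ has a
constant value $\chi(v)$ on each $P_v$, and $\beta$ is constant on each $Q_e$.
For an edge $e$ from $u$ to $v$ we get
\[
\chi(u)=\rho(a_e)=\beta(a_e)=\beta(b_e)\ne\rho(b_e)=\chi(v),
\]
so $\chi$ is a proper 3-colouring of $F$.

Conversely, let $\chi$ be a proper 3-colouring of $F$. Set $\rho=\chi(v)$ on
each $P_v$, and set $\beta=\chi(u)$ on $Q_e$ for each edge $e$ leaving $u$. Both
maps are well defined, because paths of the same colour are disjoint. Extended
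arbitrarily to $V(H)$, they witness $H\models\varphi$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{theorem}[cf.\ Theorem~\ref{thm:intro}]\label{thm:main}
Let $L$ be a finite set of at least $34$ labels. The non-uniform ETH fails if
some graph class $\cG$ has the following three properties:
\begin{enumerate}[a)]
\item every subgraph of a member of $\cG$ is in $\cG$;
\item $\cG$ has tree-width densely unbounded poly-logarithmically;
\item \MCG is in \XP.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $L_0\subseteq L$. Let $n$ be large. By (b), with $c=52$ and
$w=n^{13}$, there is $G\in\cG$ with
\[
\tw(G)\ge n^{13}\qquad\text{and}\qquad\log|G|\le n^{1/4}+O(1).
\]
Then $\tw(G)>32n^{12}\log^2|G|$, so Lemma~\ref{lem:weave} with $m=n^2$ gives a
weave of $K_n$ in $G$. This weave is the advice for $n$. Its description has
length polynomial in $|G|$.

Given an $n$-vertex graph $F$, regard it as a spanning subgraph of $K_n$, and
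discard the blue paths of its non-edges. What remains is a weave of $F$.
Compute the labelled graph $H$ of Lemma~\ref{lem:sentence}. By (a) we have
$H\in\cG^L$, so by (c) we can test $H\models\varphi$ in polynomial time. This
decides whether $F$ is 3-colourable in time $|G|^{O(1)}=2^{O(n^{1/4})}$, and
Proposition~\ref{prop:eth} applies.
\end{proof}

\section{Extending the Main Theorem}\label{sec:ext}

Ganian et al.~\cite[Proposition~4.2]{GHL14} observe that the condition in
Definition~\ref{def:dense} is needed for only one exponent greater than $8$. We
recover this by weaving $F$ itself instead of $K_n$. The weave then depends on
the input, and so has to be computed. Kreutzer and Tazari~\cite{KT10a} construct
grid-like minors using an algorithmic Local Lemma; for weaves the task is
routine.

\begin{proposition}\label{prop:alg}
Under the hypotheses of Lemma~\ref{lem:weave}, a weave of $F$ can be found
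deterministically in time polynomial in $|G|$.
\end{proposition}

\begin{proof}
The hypotheses imply $m\le|G|$. The proof of Lemma~\ref{lem:linked} is a
recursive procedure. In each round, maximum-flow computations between the
subpaths either return the required paths or supply the next separator. Once
$X$ is complete, we recurse on the components of $G-X$. The recursion has depth
at most $\log|G|$, and the calls at one depth work on disjoint subgraphs. Some
call must return the required paths, since otherwise the same induction would
give $\tw(G)\le2mk\log^2|G|$.

In the proof of Lemma~\ref{lem:weave}, only the choice of the injection is not
explicit. Fix its values one at a time, keeping the conditional expected number
of edges sent to poor pairs below $1$. Each such expectation can be computed,
edge by edge, by counting the poor pairs still available to that edge.
\end{proof}

We also need a consequence of the sparsification lemma~\cite{IPZ01}: under the
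ETH, 3-colourability of graphs with at most $m$ vertices and at most $m$ edges
cannot be decided in time $2^{o(m)}$. The same reduction applies in the presence
of advice; see also~\cite{CSH08}.

\begin{theorem}
Let $q>8$ and $|L|\ge34$, and let $\cG$ satisfy (a) and (c) of
Theorem~\ref{thm:main}. Suppose that for every positive integer $w$ there is
$G_w\in\cG$ with $\tw(G_w)\ge w$ and $|G_w|=O(2^{w^{1/q}})$. Then the
non-uniform ETH fails. If, moreover, $G_w$ can be computed from $w$ in time
$2^{O(w^{1/q})}$, then the ETH fails.
\end{theorem}

\begin{proof}
Let $F$ have at most $m$ vertices and at most $m$ edges, with $m$ large. Obtain
$G=G_{m^8}$ as advice or by computation, respectively. Since
$\log|G|=O(m^{8/q})=o(m)$, we have $\tw(G)\ge m^8>32m^6\log^2|G|$.
Proposition~\ref{prop:alg}, Lemma~\ref{lem:sentence} and properties (a) and (c)
now decide whether $F$ is 3-colourable in total time
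$2^{O(m^{8/q})}=2^{o(m)}$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The proof uses property (c) for a single existential sentence, and only on
graphs of maximum degree four. It avoids brambles because it tolerates factors
of $\log|G|$. It avoids minors because the sentence can ignore every crossing of
a red and a blue path other than the labelled ones.

For the same reason, the argument depends on the labels, and it does not give
the unlabelled theorem of~\cite{ABS16}. It would be interesting to know whether
that theorem has a comparably short proof that avoids the polynomial grid-minor
theorem.

\end{document}
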